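\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Abb}{\mathbb A}
\newcommand{\Lbb}{\mathbb L}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Qbb}{\mathbb Q}
\newcommand{\Sbb}{\mathbb S}
\newcommand{\Tbb}{\mathbb T}
\newcommand{\Ubb}{\mathbb U}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cM}{\mathcal M_{0,4}}
\newcommand{\qede}{\hfill$\lrcorner$}

\title{Resistance and positivity for melonic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aluffi, Marcolli, and Qaisar that the
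Grothendieck class of a melonic graph is a polynomial with nonnegative
coefficients in the class of $\cM$. The effective resistance of a two-terminal
graph is a rational map to $\Pbb^1$, and the classes of its fibers over
$0,1,\infty$ obey one subtraction-free rule under series and parallel
composition. No deletion-contraction relation is needed. The method also
recovers the multiple-edge formula and the generating function for towers of
bananas, and it shows that positivity comes from a stratification of the
hypersurface complement by powers of $\cM$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we deduce the positivity of the Grothendieck classes of melonic
graphs from the fact that resistances in series add.

\subsection{Melonic graphs and positivity}

Melonic graphs are built from an edge by repeatedly replacing edges with strings
of bananas. They give the leading terms in the large $N$ expansion of several
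tensor models. This led Aluffi, Marcolli, and Qaisar \cite{AMQ} to study, for
such a graph $G$, the class $\Ubb(G)$ of the complement of the affine graph
hypersurface in the Grothendieck ring of varieties. They found a recursion for
this class, and used it to prove the following result. Here $\Sbb$ is the class
of $\cM=\Pbb^1\smallsetminus\{0,1,\infty\}$.

\begin{thm}[{\cite[Corollaries~3.3 and~3.4]{AMQ}}]\label{thm:main}
If $G$ is a melonic graph with $n$ edges, then there are integers $a_j\ge0$
such that
\[
\Ubb(G)=\Sbb^n+a_{n-1}\Sbb^{n-1}+\cdots+a_1\Sbb+a_0 .
\]
\end{thm}

They also conjectured that the coefficients are log-concave. Chen \cite{Chen}
proved this for bananas and clasped necklaces, working with the same recursion.
We do not address the conjecture here.

\subsection{Arguments by deletion and contraction}

The proof in \cite{AMQ} takes two computations as input: the class of a banana
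\cite{AM09}, and the effect of replacing an edge by $m$ parallel edges
\cite{AM11}. A melonic construction is first put in reduced form, so that the
multiple-edge formula is never applied to a bridge. The resulting minors are
expressed through smaller constructions. Finally, the coefficients of the
formula are shown to be positive in $\Sbb$ by comparing binomial sums.

A shorter argument of the same kind can be assembled from the literature. If
$e$ is neither a bridge nor a loop, then doubling $e$ produces a graph of class
\begin{equation}\label{eq:double}
\Sbb\,\Ubb(G)+(\Sbb+2)\,\Ubb(G/e)+(\Sbb+1)\,\Ubb(G\smallsetminus e).
\end{equation}
In dual form, for point counts, this identity is due to Stembridge (see
\cite[\S2]{Stan}); for classes, see \cite[\S5]{AM11} and \cite[\S3.1]{BS}. Its
coefficients are visibly positive. To reach Theorem~\ref{thm:main} along this
route, one proves \eqref{eq:double} by eliminating variables, adds rules for
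subdivided edges, bridges, and loops, and checks that every minor which arises
can be reduced again, for instance by the structure theory of graphs without a
$K_4$ minor \cite{Duf}.

\subsection{The argument by resistance}

We mark two terminals on the graph and regard the edge variables as resistances.
The effective resistance $R$ between the terminals is homogeneous of degree one,
so up to scaling it has only three fibers, over $0$, $1$, and $\infty$. We follow
the classes of these fibers as the graph is built. In a series composition we
have $R=R_1+R_2$, and $\cM$ appears as the curve
\[
R_1+R_2=1,\qquad R_1R_2\ne0 .
\]
A parallel composition is the same computation for $1/R$. This one computation
(Proposition~\ref{prop:rule}) proves the theorem. It uses no minors, no normal
form, no formula for bananas, and no special cases for bridges or loops.

Since nothing is ever subtracted, the proof also cuts the hypersurface
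complement into copies of powers of $\cM$. This answers the question, raised in
\cite[\S3.5]{AMQ}, of whether a geometric structure is responsible for the
positivity.

Several ingredients are old. The series and parallel laws are classical. Their
polynomial form, Lemma~\ref{lem:kirch}, can be found in \cite[Lemma~2.7]{KMY},
and the analogous two-terminal calculus for the Tutte polynomial is surveyed in
\cite[\S4]{Sok}. Rescaling one side of a two-vertex cut is a familiar device for
Feynman periods and their tropical analogues, see \cite[\S4.2]{Pan}. A fiber of
class $\Sbb$ is used in \cite[Lemma~7.4]{DPSW} to treat two edges in series or
in parallel on the coordinate torus. What we have not found in earlier work is
the recursion for the three fibers, or the stratification it gives.

\subsection{Summary of the paper}

In \S\ref{sec:graphs} we view melonic graphs as series-parallel networks. In
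\S\ref{sec:classes} we obtain the recursion and prove Theorem~\ref{thm:main}.
These two sections contain the whole proof, and use no outside result.

The remaining sections concern further consequences. In \S\ref{sec:explicit} we
recover the recursion of \cite{AMQ} and the generating functions of
\cite[Theorems~7.1 and~7.2]{AMQ}. In \S\ref{sec:strata} we describe the
stratification, and deduce that the hypersurfaces are mixed Tate as motives and
not only as Grothendieck classes. The arguments postponed from these two
sections are collected in \S\ref{sec:proofs}.

\section{Melonic graphs as networks}\label{sec:graphs}

\subsection{Series and parallel composition}

Graphs are finite and connected, and may have multiple edges and loops. A
{\em network\/} is a graph with an ordered pair of distinct vertices, its
{\em terminals}. The {\em series composition\/} $N_1*N_2$ glues the second
terminal of $N_1$ to the first terminal of $N_2$, and keeps the other two as
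terminals. The {\em parallel composition\/} $N_1\parallel N_2$ glues first
terminal to first and second to second. A network is {\em series-parallel\/} if
it is given by an expression in $*$, $\parallel$, and copies of the single
edge~$E$.

\subsection{Melonic graphs}

The {\em $m$-banana\/} is $B_m=E\parallel\cdots\parallel E$, with $m\ge1$ edges.
A {\em string of bananas\/} is a network $B_{m_1}*\cdots*B_{m_s}$ with $s\ge1$.

\begin{defin}[{\cite[\S2.1]{AMQ}}]
A graph is {\em melonic\/} if it can be obtained from $E$ in finitely many
steps, each of which replaces an edge by a string of bananas.
\qede\end{defin}

Such a step substitutes the expression of the string for one occurrence of $E$.
Hence {\em every melonic graph is a series-parallel network}, with the endpoints
of the initial edge as terminals.

\section{Grothendieck classes of networks}\label{sec:classes}

\subsection{The class of a graph}

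Fix a field. The Grothendieck ring of varieties is generated by the isomorphism
classes $[V]$, subject to $[V]=[Z]+[V\smallsetminus Z]$ for $Z$ closed in $V$,
and to $[V][W]=[V\times W]$. We write
\[
\Sbb=[\Abb^1\smallsetminus\{0,1\}],\qquad
\Tbb=[\Gm]=\Sbb+1,\qquad \Lbb=[\Abb^1]=\Sbb+2 .
\]
For a graph $G$ with $n$ edges, the Kirchhoff--Symanzik polynomial and the
Grothendieck class are
\[
\Psi_G=\sum_{T}\ \prod_{e\notin T}t_e,\qquad
\Ubb(G)=[\{t\in\Abb^n:\Psi_G(t)\ne0\}],
\]
where $T$ runs over the spanning trees of $G$.

\subsection{The two polynomials of a network}

A {\em separating forest\/} of a network $N$ is a spanning forest with exactly
two components, one containing each terminal. Define $\Phi_N$ by the same sum as
$\Psi_N$, taken over the separating forests. These have one edge fewer than the
spanning trees, so $\Phi_N$ and $\Psi_N$ are homogeneous with
$\deg\Phi_N=\deg\Psi_N+1$. For a single edge, $\Phi_E=t$ and $\Psi_E=1$.

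When $N$ is composed of $N_1$ and $N_2$, symbols with a subscript $i$ refer to
$N_i$, and symbols without a subscript refer to $N$.

\begin{lemma}\label{lem:kirch}
If $N=N_1*N_2$, then
\[
\Psi=\Psi_1\Psi_2,\qquad \Phi=\Phi_1\Psi_2+\Psi_1\Phi_2 .
\]
If $N=N_1\parallel N_2$, the same holds with $\Phi$ and $\Psi$ exchanged
throughout.
\end{lemma}

\begin{proof}
In series, a spanning tree consists of a spanning tree of each part, and a
separating forest consists of a separating forest of one part and a spanning
tree of the other. In parallel, a separating forest consists of a separating
forest of each part, and a spanning tree consists of a spanning tree of one part
(the one in which it joins the terminals) and a separating forest of the other.
\end{proof}

\subsection{The fibers of the resistance}

The {\em resistance\/} of $N$ is $R=\Phi/\Psi$. It is a morphism to $\Pbb^1$
from the open subset of $\Abb^n$ where $\Phi$ and $\Psi$ do not both vanish.

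\begin{defin}
The {\em triple\/} $(x,y,z)$ of $N$ consists of the classes of the fibers of $R$
over $0$, $1$, and $\infty$, that is, of
\[
F^0=\{\Phi=0,\ \Psi\ne0\},\quad
F^1=\{\Phi=\Psi\ne0\},\quad
F^\infty=\{\Psi=0,\ \Phi\ne0\}.
\]
In particular, the triple of $E$ is $(1,1,0)$.
\qede\end{defin}

Since $R(\lambda t)=\lambda R(t)$, there is an isomorphism
\begin{equation}\label{eq:scale}
\{\Phi\Psi\ne0\}\ \xrightarrow{\ \sim\ }\ \Gm\times F^1,\qquad
t\mapsto\big(R(t),\,t/R(t)\big),
\end{equation}
with inverse $(\lambda,t)\mapsto\lambda t$. The rest of $\{\Psi\ne0\}$ is $F^0$,
so
\begin{equation}\label{eq:U}
\Ubb(N)=x+\Tbb y .
\end{equation}

\subsection{The recursion}

\begin{prop}\label{prop:rule}
For any networks $N_1$ and $N_2$, the triple of $N_1*N_2$ is given by
\begin{align*}
x&=x_1x_2+\Tbb\,y_1y_2,\\
y&=x_1y_2+y_1x_2+\Sbb\,y_1y_2,\\
z&=z_1(x_2+\Tbb y_2)+(x_1+\Tbb y_1)z_2 .
\end{align*}
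The triple of $N_1\parallel N_2$ is given by the same formulas with $x$ and $z$
exchanged throughout.
\end{prop}

\begin{proof}
Let $N=N_1*N_2$. By Lemma~\ref{lem:kirch}, $\Psi\ne0$ exactly when $\Psi_1$ and
$\Psi_2$ are both nonzero, and then $R=R_1+R_2$. The two parts have disjoint
sets of variables, and we apply \eqref{eq:scale} to each.
\begin{itemize}
\item $R=0$ means that $(R_1,R_2)$ is $(0,0)$, or $(u,-u)$ with $u\ne0$. This
splits $F^0$ into
\[
F^0_1\times F^0_2\qquad\text{and}\qquad \Gm\times F^1_1\times F^1_2 .
\]
\item $R=1$ means that $(R_1,R_2)$ is $(0,1)$, $(1,0)$, or $(u,1-u)$ with
$u\ne0,1$. This splits $F^1$ into
\[
F^0_1\times F^1_2,\qquad F^1_1\times F^0_2,\qquad\text{and}\qquad
\cM\times F^1_1\times F^1_2 .
\]
\item $R=\infty$ means that $\Psi_1\Psi_2=0\ne\Phi_1\Psi_2+\Psi_1\Phi_2$. So
either $\Psi_1=0\ne\Phi_1\Psi_2$, or $\Psi_2=0\ne\Psi_1\Phi_2$. This splits
$F^\infty$ into
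\[
F^\infty_1\times\{\Psi_2\ne0\}\qquad\text{and}\qquad
\{\Psi_1\ne0\}\times F^\infty_2 .
\]
\end{itemize}
Taking classes, and using \eqref{eq:U}, gives the three formulas.

For $N_1\parallel N_2$, exchange $\Phi$ and $\Psi$. This replaces each
resistance by its inverse, so it exchanges $F^0$ with $F^\infty$, fixes $F^1$,
and inverts the coordinate on $\Gm$ in \eqref{eq:scale}. The same argument
applies.
\end{proof}

\subsection{Positivity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A melonic graph is series-parallel, so its triple is obtained from $(1,1,0)$ by
the formulas of Proposition~\ref{prop:rule}. These involve only sums, products,
$\Sbb$, and $\Tbb=\Sbb+1$. By induction, $x$, $y$, $z$ are polynomials in $\Sbb$
with nonnegative integer coefficients. The same induction shows that they have
degree at most $n-1$, and that $y$ is monic of degree $n-1$, its leading term
coming from $\Sbb\,y_1y_2$. The theorem now follows from \eqref{eq:U}.
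\end{proof}

The proof computes $\Ubb(G)$ in $n-1$ applications of
Proposition~\ref{prop:rule}.

\begin{example}\label{ex:small}
Here are the first few triples.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc|c}
N&x&y&z&\Ubb(N)\\ \hline
E&1&1&0&\Lbb\\
B_2&2\Tbb&\Sbb&\Tbb&\Tbb\Lbb\\
B_3&3\Tbb^2&\Tbb+\Sbb^2&\Sbb\Tbb&\Tbb\Lbb^2\\
E*B_3*E&\Tbb\Lbb^3&\Tbb\Lbb^3&\Sbb\Tbb\Lbb^2&\Tbb\Lbb^4
\end{array}
\]
Composing the last two networks in parallel gives a four-valent vacuum graph
with eight edges. Its class is $(\Sbb+1)^2(\Sbb+2)^4(\Sbb^2+5\Sbb+2)$, in
agreement with \cite[\S3.5]{AMQ}.
\qede\end{example}

\begin{remark}
When two graphs are joined at a vertex, their polynomials $\Psi$ multiply, and
so do their classes. A loop has class $\Tbb$. Positivity therefore extends to
all graphs assembled from melonic graphs and loops by such joins, and in
particular to the melon-tadpole graphs of \cite{AMQ}.
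\qede\end{remark}

\section{Explicit computations}\label{sec:explicit}

\subsection{Inserting a network in an edge}

Let $G$ be any graph and $e$ any edge of $G$. Write $G[N]$ for the result of
replacing $e$ by a network $N$. From now on $\Ubb(G\smallsetminus e)$ is to be
read as $0$ if $e$ is a bridge, and $\Ubb(G/e)$ as $0$ if $e$ is a loop. (For a
disconnected graph one multiplies the classes of the components, so the
formulas of this section extend to that case at once.)

\begin{prop}\label{prop:insert}
If $N$ has triple $(x,y,z)$, then
\[
\Ubb(G[N])=y\,\Ubb(G)+(x-y)\,\Ubb(G/e)+z\,\Ubb(G\smallsetminus e).
\]
\end{prop}

This is proved in \S\ref{sec:proofs}.

\begin{example}
Composition in parallel with $E$ sends $(x,y,z)$ to
\[
(\Tbb x+z+\Tbb y,\ \ z+\Sbb y,\ \ \Tbb y).
\]
It multiplies $z+\Tbb y$ by $\Tbb$, and $z-y$ by $-1$. Solving the recursion in
the polynomial ring $\Zbb[\Tbb]$, we find that $B_m$ has
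\[
x=m\Tbb^{m-1},\qquad y=\frac{\Tbb^m-(-1)^m}{\Tbb+1},\qquad
z=\frac{\Tbb^m+(-1)^m\Tbb}{\Tbb+1}.
\]
Now \eqref{eq:U} is the banana formula of \cite{AM09}, and
Proposition~\ref{prop:insert} is the multiple-edge formula of \cite{AM11}, of
which \eqref{eq:double} is the case $m=2$. The coefficients called $f_m$, $g_m$,
$h_m$ in \cite{AMQ} are $y$, $x-y$, $z$. The recursion of
\cite[Proposition~3.2]{AMQ} is this formula applied to a banana in the last
string inserted, with $\Ubb(G\smallsetminus e)$ factored at cut vertices.
\qede\end{example}

\subsection{Generating functions for towers of bananas}

Define networks $\Gamma_k$ by
\[
\Gamma_0=E,\qquad \Gamma_{k+1}=E*(\Gamma_k\parallel B_2)*E .
\]
Thus $G[\Gamma_k]$ arises from $G$ by $k$ insertions of $E*B_3*E$, the first in
$e$ and each later one in an edge of the most recent $3$-banana.

\begin{thm}[{\cite[Theorems~7.1 and~7.2]{AMQ}}]\label{thm:tower}
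For any graph $G$ and any edge $e$, with $r=\Tbb\Lbb^2\rho$,
\[
\sum_{k\ge0}\Ubb(G[\Gamma_k])\,\rho^k=
\frac{(1-r)\,\Ubb(G)+\Sbb\,r\,\Ubb(G\smallsetminus e)}{1-(\Tbb+2)\,r+2r^2}.
\]
\end{thm}

By our convention, this contains both the bridge and the non-bridge formula of
\cite{AMQ}. We will see in \S\ref{sec:proofs} that $\Tbb+2$ and $2$ are the
trace and determinant of a $2\times2$ matrix acting on triples.

\section{Strata and motives}\label{sec:strata}

In this section the ground field is $\Qbb$. Let $\hat X_G\subset\Abb^n$ and
$X_G\subset\Pbb^{n-1}$ be the affine and projective zero loci of $\Psi_G$.

\subsection{The geometry behind positivity}

\begin{defin}
A variety is {\em paved\/} if it has a finite filtration by closed subvarieties,
starting from the empty set, in which every successive difference
({\em stratum\/}) is isomorphic to $\cM^{\,j}$ for some $j\ge0$.
\qede\end{defin}

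\begin{thm}\label{thm:paved}
If $G$ is melonic, then $\Abb^n\smallsetminus\hat X_G$ and
$\Pbb^{n-1}\smallsetminus X_G$ are paved.
\end{thm}

The proof is in \S\ref{sec:proofs}. The powers of $\Sbb$ are linearly
independent, as their Hodge--Deligne polynomials show. So the coefficient $a_j$
in Theorem~\ref{thm:main} counts the $j$-dimensional strata of
$\Abb^n\smallsetminus\hat X_G$.

\begin{example}
For $B_2$, the complement $\{t_1+t_2\ne0\}$ consists of two punctured axes and
a copy of $\Gm\times\cM$. Writing $\Gm=\{1\}\sqcup\cM$, we obtain two points,
three curves, and one surface. Accordingly, $\Ubb(B_2)=2+3\Sbb+\Sbb^2$.
\qede\end{example}

\subsection{Mixed Tate motives}

Let $M^c(V)$ be the motive with compact support of $V$ in Voevodsky's
triangulated category of motives over $\Qbb$. We use three facts from
\cite[\S4.1]{Voe}. First, $M^c(\Abb^j)=\Zbb(j)[2j]$. Second,
$M^c(V\times W)=M^c(V)\otimes M^c(W)$. Third, a closed subvariety $Z\subset V$
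gives a distinguished triangle
\[
M^c(Z)\to M^c(V)\to M^c(V\smallsetminus Z)\to M^c(Z)[1].
\]
Call $V$ {\em mixed Tate\/} if $M^c(V)$ lies in the triangulated subcategory
generated by the objects $\Zbb(j)$.

\begin{corol}
If $G$ is melonic, then $\hat X_G$, $X_G$, and their complements are mixed Tate.
\end{corol}

\begin{proof}
If two of $Z$, $V$, $V\smallsetminus Z$ are mixed Tate, so is the third. Hence
$\cM$ and $\Pbb^{n-1}$ are mixed Tate. So are the powers of $\cM$, and therefore
all paved varieties. Theorem~\ref{thm:paved} gives the claim for the
complements, and one more triangle gives it for the hypersurfaces.
\end{proof}

\section{Proofs of the further results}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:insert}]
Write $\Psi_G=t_e\alpha+\beta$, where $\alpha$ accounts for the spanning trees
avoiding $e$, and $\beta$ for those containing $e$. In the space of the
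variables other than $t_e$, the loci $\{\alpha\ne0\}$ and $\{\beta\ne0\}$ have
classes $\Ubb(G\smallsetminus e)$ and $\Ubb(G/e)$. This agrees with our
convention, since $\alpha=0$ for a bridge and $\beta=0$ for a loop.

A spanning tree of $G[N]$ is either a spanning tree of $G$ avoiding $e$ together
with a separating forest of $N$, or a spanning tree of $G$ containing $e$ with
$e$ replaced by a spanning tree of $N$. Hence
\[
\Psi_{G[N]}=\Phi_N\,\alpha+\Psi_N\,\beta .
\]
Where this is nonzero, the resistance $R$ of $N$ is defined. The part where
$R=0$ is $F^0\times\{\beta\ne0\}$, and the part where $R=\infty$ is
$F^\infty\times\{\alpha\ne0\}$. For the other values of $R$ the condition reads
$R\alpha+\beta\ne0$. By \eqref{eq:scale}, with $R$ in the role of $t_e$, this
last part is $F^1\times\{\Psi_G\ne0,\ t_e\ne0\}$, of class
$y\,(\Ubb(G)-\Ubb(G/e))$. Adding the three classes gives the formula.
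\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
By Proposition~\ref{prop:rule}, composition in series with $E$ sends the triple
$(x,y,z)$ of $N$ to $(\Ubb(N),\Ubb(N),\Lbb z)$. So $E*N*E$ has triple
$(\Lbb\,\Ubb(N),\Lbb\,\Ubb(N),\Lbb^2z)$. In particular the triple of $\Gamma_k$
has the form $(p_k,p_k,q_k)$, with $(p_0,q_0)=(1,0)$, and
Proposition~\ref{prop:insert} becomes
\begin{equation}\label{eq:pq}
\Ubb(G[\Gamma_k])=p_k\,\Ubb(G)+q_k\,\Ubb(G\smallsetminus e).
\end{equation}
Now take $N=\Gamma_k\parallel B_2=B_3[\Gamma_k]$, and use the table in
Example~\ref{ex:small}. Formula \eqref{eq:pq} gives
$\Ubb(N)=\Tbb\Lbb^2p_k+\Tbb\Lbb\,q_k$, and the parallel rule gives
$z=\Sbb\Tbb\,p_k+\Tbb q_k$. Therefore
\[
\begin{pmatrix}p_{k+1}\\ q_{k+1}\end{pmatrix}
=\Tbb\Lbb^2\,Q\begin{pmatrix}p_k\\ q_k\end{pmatrix},\qquad
Q=\begin{pmatrix}\Lbb&1\\ \Sbb&1\end{pmatrix}.
\]
The matrix $Q$ has trace $\Tbb+2$ and determinant $2$, so
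\[
\sum_{k\ge0}\begin{pmatrix}p_k\\ q_k\end{pmatrix}\rho^k
=(I-rQ)^{-1}\begin{pmatrix}1\\0\end{pmatrix}
=\frac1{1-(\Tbb+2)\,r+2r^2}\begin{pmatrix}1-r\\ \Sbb\,r\end{pmatrix}.
\]
Substituting in \eqref{eq:pq} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paved}]
If a closed subvariety of $V$ and its complement are paved, then $V$ is paved.
For instance, $\Gm$ is paved. A product of paved varieties is paved: order the
products of strata lexicographically.

To treat the projective case as well, we keep track of scaling. By a
{\em cone\/} we mean a locally closed subvariety of affine space that is stable
under scaling by $\Gm$. Call a cone {\em good\/} if it has a finite filtration
by closed subcones in which each difference is either the origin, or isomorphic
to $\Gm\times P$ with $P$ paved and scaling acting by multiplication on the
first factor. A good cone is paved. Its projectivization is paved too, being
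filtered with differences $P$. A product of good cones is good, by the change
of coordinates $(\lambda,\mu)\mapsto(\lambda,\mu/\lambda)$ on $\Gm^2$.

We claim that, for a series-parallel network, $F^1$ is paved and $F^0$,
$F^\infty$ are good. By \eqref{eq:scale}, the claim for a given network implies
that $\{\Psi\ne0\}$ and $\{\Phi\ne0\}$ are good, since they contain $F^0$ and
$F^\infty$ respectively as closed subcones with complement $\Gm\times F^1$. In
particular, the claim implies the theorem.

For $E$, the fibers $F^0$, $F^1$, $F^\infty$ are the origin, a point, and the
empty set. For $N_1*N_2$, consider the three splittings in the proof of
Proposition~\ref{prop:rule}. In each, all pieces but the last are closed in the
fiber, being cut out by $R_1=0$, $R_1=1$, or $\Psi_1=0$. By induction, the pieces
of $F^1$ are products of paved varieties. The pieces of $F^0$ and $F^\infty$ are
products of good cones, except for $\Gm\times F^1_1\times F^1_2$. That piece is
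good because scaling multiplies its coordinate $R_1\in\Gm$ and fixes the other
two factors. The parallel case follows by exchanging $\Phi$ and $\Psi$, still
using $R_1$ as the coordinate on this last piece.
\end{proof}

\end{document}
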